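\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MRD}{\mathrm{MRD}}

\title{From Competition Back to a Single Contest:\\
A Short Proof that Optimal Contests Prevail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Gafni, Lavi, Lin and Ling proved that contests which maximize total effort
for a monopolist remain an equilibrium when designers compete for contestants,
provided that a contestant's utility in them decreases with the number of her
opponents. If all available contests have this monotonicity, the optimal ones
are dominant. We give a short, self-contained proof of this theorem in its full
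generality. Adding the contestants' equilibrium conditions before and after a
deviation reduces it to an elementary inequality about a single contest. The
same two steps recover the characterization of all equilibria and the Pareto
optimality of the optimal contests, and show that no coalition of designers can
profit by deviating.
\end{abstract}

\section{Introduction}

Organizers of races, innovation prizes and crowdsourcing tasks often draw on a
common pool of participants. A demanding contest extracts much effort from those
who enter it, while a generous contest attracts more entrants. An organizer who
cares about total effort must weigh one effect against the other.

\citet{AM09} found that, when organizers choose how to split a prize budget, the
first effect wins. \citet{DGLLL21} extended this conclusion to any number of
designers, with unequal rewards and arbitrary sets of available contests. Their
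theorem involves two properties. A contest has \emph{maximal rent dissipation}
(MRD) if, for every number of participants, it extracts the most effort among
the contests available to its designer. It has \emph{monotonically decreasing
utility} (MDU) if an extra opponent never helps a participant. The theorem says
that contests with both properties form an equilibrium, and that they are
dominant if every available contest is MDU.

Their proof tracks the contestants' response to a deviation. Three separate
arguments by contradiction show that the deviator's share of contestants does
not fall, that no rival's share rises, and that empty contests stay empty (their
Claim~B.2). The proof then splits according to whether the deviator's original
share is zero, one, or in between. In the last case it compares contestants'
utilities through an active rival and differentiates an auxiliary function
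(their Lemma~B.1).\footnote{Result numbers and comparisons refer to the arXiv
version. The work later appeared as \citet{DGLLL23,DGLLL25}. We have not
examined the proofs in those versions, and we know of no other proof of the
theorem.}

This paper replaces that analysis of the contestants' game with one sum. Before
the deviation, a contestant does not gain by using the strategy she will use
after it, and vice versa. Adding these two inequalities shows that the
deviator's share and the utility she offers cannot move in opposite directions.
Nothing else about the competition is needed. The proof never asks which
contests are active or what happens to any particular rival's share, and it has
no boundary cases. What remains is a few lines about a single contest.

The same sum and the same single-contest inequality also give the two companion
theorems of \citet{DGLLL21}, on the set of all equilibria and on Pareto
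optimality. We obtain the second in a form that covers every coalition of
designers.

\subsection{Additional related literature}

\subsubsection{Competition among contests and among auctions}

We keep three ingredients of \citet{DGLLL21}, and prove each of them below. The
first is the formula for a designer's utility as the reward paid out less the
contestants' utility. The second is the strict monotonicity in
Claim~\ref{claim:decreasing}. The third is the observation that an entrant's
utility covers her marginal contribution to the reward paid out. The earlier
argument closest to ours is their proof of Pareto optimality, which compares two
profiles through one contest that grows and one that shrinks.

Random entry of the same kind appears in the literature on competing auctions
\citep{PS97,Virag10}. \citet{DLLQ25} prove that winner-takes-all prizes are
dominant in a different model, with rank-order contests and private skills.

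\subsubsection{Monotonicity arguments}

Adding the equilibrium conditions of two equilibria is the classical way to
prove uniqueness in concave games \citep{Rosen65} and in traffic networks
\citep{Smith79,Dafermos80}. We borrow this device and apply it to the
contestants' games before and after a deviation. The coupling used for
Claim~\ref{claim:decreasing} is the textbook coupling of binomial distributions.

\section{Competing Contests: Model and Preliminaries}
\label{sec:model}

The model and its terminology are those of \citet{DGLLL21}.

\subsection{A single contest}

A contest consists of a reward $R>0$ and, for each number $k\ge1$ of
participants, a rule that maps their non-negative efforts to non-negative shares
of the reward. A participant's utility is her part of the reward less her
effort. The designer's utility is the total effort, which is zero if nobody
enters.

Let $\mathcal C_R$ be the set of contests with reward $R$ such that, for every
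$k$, permuting the efforts permutes the shares, the shares sum to one, and a
symmetric (possibly mixed) Nash equilibrium exists. One such equilibrium is fixed
for each $C\in\mathcal C_R$ and each $k$, and $\gamma_C(k)$ denotes a
participant's expected utility in it. A lone participant wins without effort,
zero effort is always available, and $k$ participants have only $R$ to divide.
Hence
\begin{equation}\label{eq:gamma}
\gamma_C(1)=R,\qquad 0\le\gamma_C(k)\le R/k .
\end{equation}

\subsection{The competition game}

There are $m\ge2$ designers and $n\ge1$ contestants. Designer $i$ has a reward
$R_i>0$ and a set $\mathcal S_i\subseteq\mathcal C_{R_i}$ of available contests.
The designers simultaneously announce a profile $\bm C=(C_1,\dots,C_m)$ with
$C_i\in\mathcal S_i$. Each contestant then enters one contest, learns how many
others entered it, and plays its fixed equilibrium.

Suppose that contestants enter $C\in\mathcal C_R$ independently, each with
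probability $x$. The expected utilities of an entrant and of the designer are,
respectively,
\begin{align}
\beta(C,x)&=\mathbb E_{K\sim\mathrm{Bin}(n-1,x)}\big[\gamma_C(1+K)\big],
\label{eq:beta}\\
U(C,x)&=R\big[1-(1-x)^n\big]-nx\,\beta(C,x).\label{eq:U}
\end{align}
To see \eqref{eq:U}, note that total effort is the reward paid out less the
participants' total utility. The reward is paid with probability $1-(1-x)^n$,
and each of the $n$ contestants enters with probability $x$ and then expects
$\beta(C,x)$.

A \emph{participation equilibrium} of $\bm C$ is a symmetric Nash equilibrium of
the contestants' choice of contest. That is, it is a probability vector
$\bm p=(p_1,\dots,p_m)$ such that
\begin{equation}\label{eq:nash}
\sum_{j=1}^m (q_j-p_j)\,\beta(C_j,p_j)\le0
\qquad\text{for every probability vector }\bm q .
\end{equation}
One exists because every finite symmetric game has a symmetric equilibrium
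\citep{Nash51}. If there are several, $\bm p(\bm C)$ denotes an arbitrarily
selected one.

\begin{claim}\label{claim:sum}
If $\bm p$ and $\bm q$ are participation equilibria of $\bm C$ and $\bm C'$,
respectively, then
\begin{equation}\label{eq:sum}
\sum_{j=1}^m (q_j-p_j)\big(\beta(C'_j,q_j)-\beta(C_j,p_j)\big)\ge0 .
\end{equation}
\end{claim}
\begin{proof}
By \eqref{eq:nash} for each of the two equilibria,
\[
\sum_j(q_j-p_j)\,\beta(C_j,p_j)\le0\le\sum_j(q_j-p_j)\,\beta(C'_j,q_j).\qedhere
\]
\end{proof}

\subsection{Equilibrium among designers}

Designer $i$'s utility at $\bm C$ is $u_i(\bm C)=U(C_i,p_i(\bm C))$. We write
$\bm C_{-i}$ for the contests of the other designers.

\begin{definition}
A contest $C_i\in\mathcal S_i$ is a \emph{best response} to $\bm C_{-i}$ if it
maximizes $u_i(\,\cdot\,,\bm C_{-i})$ over $\mathcal S_i$. It is \emph{dominant}
if it is a best response to every $\bm C_{-i}$. A profile $\bm C$ is a
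\emph{contestant-symmetric subgame-perfect equilibrium} if every $C_i$ is a best
response to $\bm C_{-i}$.
\end{definition}

\subsection{Two properties of contests}

\begin{definition}
A contest $C$ is \emph{MDU} if $\gamma_C(1)\ge\dots\ge\gamma_C(n)$. A contest
$T\in\mathcal S_i$ is \emph{MRD}, written $T\in\MRD(\mathcal S_i)$, if
$\gamma_T(k)\le\gamma_C(k)$ for all $C\in\mathcal S_i$ and $k=1,\dots,n$.
\end{definition}

For example, the all-pay auction has $\gamma(k)=0$ for all $k\ge2$
\citep{BKV96}, so it is MDU, and it is MRD whenever it is available.

\begin{claim}\label{claim:decreasing}
If $n\ge2$ and $C\in\mathcal C_R$ is MDU, then $\beta(C,\cdot)$ is strictly
decreasing on $[0,1]$.
\end{claim}
\begin{proof}
Draw $n-1$ independent uniform points in $[0,1]$, and let $K_x$ count those in
$[0,x]$. For $x<y$ we have $K_x\le K_y$, so
$\gamma_C(1+K_x)\ge\gamma_C(1+K_y)$. With positive probability all the points
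lie in $(x,y]$, and then the inequality is strict, since
$\gamma_C(1)=R>R/n\ge\gamma_C(n)$. Take expectations.
\end{proof}

\section{Main Results: Optimal Contests under Competition}
\label{sec:main}

The following is the main theorem of \citet[Theorem~3.1]{DGLLL21}. It holds for
every selection $\bm p(\cdot)$, and its first part allows deviations to contests
that are not MDU.

\begin{theorem}\label{thm:main}
For each designer $i$, let $T_i\in\MRD(\mathcal S_i)$ be an MDU contest.
\begin{enumerate}
\item The profile $\bm T=(T_1,\dots,T_m)$ is a contestant-symmetric
subgame-perfect equilibrium.
\item If all contests in $\mathcal S_1,\dots,\mathcal S_m$ are MDU, then every
$T_i$ is dominant.
\end{enumerate}
\end{theorem}

The idea is to plot each contest as a point in the plane, with its entry
probability on the horizontal axis and an entrant's utility on the vertical
axis. When designer $i$ deviates from $T_i$, each rival's point slides along a
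decreasing curve. By \eqref{eq:sum}, her own point must therefore move northeast
or southwest. Southwest is impossible, since no available contest lies below the
curve of $T_i$. Northeast is unprofitable, since the extra entrants take away at
least as much as they add. The next lemma makes the last two statements precise.
It does not involve the other designers.

\begin{lemma}\label{lem:single}
Let $n\ge2$, let $T\in\MRD(\mathcal S_i)$ be MDU, and let $C\in\mathcal S_i$.
For $x,y\in[0,1]$ put $b=\beta(T,x)$ and $c=\beta(C,y)$. If $(y-x)(c-b)\ge0$,
then $U(C,y)\le U(T,x)$, with equality only if $(y,c)=(x,b)$.
\end{lemma}
\begin{proof}
If $y\le x$ and $c\le b$, then Claim~\ref{claim:decreasing} and MRD give
$b\le\beta(T,y)\le c\le b$, so $c=b$ and, by strict monotonicity, $y=x$. The
hypothesis therefore implies $y\ge x$ and $c\ge b$.

An entrant of $T$ is alone with probability $(1-x)^{n-1}$, so
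$b\ge R_i(1-x)^{n-1}$ by \eqref{eq:gamma}. We also have
$s^n-t^n\le n(s-t)s^{n-1}$ for $s\ge t\ge0$, strictly if $s>t$. With $s=1-x$ and
$t=1-y$, formula \eqref{eq:U} gives
\begin{align*}
U(C,y)-U(T,x)&=R_i\big[(1-x)^n-(1-y)^n\big]-n(yc-xb)\\
&\le n(y-x)b-n(yc-xb)\;=\;-ny(c-b)\;\le\;0 .
\end{align*}
Equality requires $y=x$ and $y(c-b)=0$. This forces $c=b$, because $b=c=R_i$
when $y=x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=1$, every designer's utility is always zero, so let $n\ge2$. Both parts
follow once we show that $u_i(\bm C)\le u_i(T_i,\bm C_{-i})$ for every profile
$\bm C$ in which the contests $C_j$, $j\ne i$, are MDU.

Apply Claim~\ref{claim:sum} to $\bm p=\bm p(T_i,\bm C_{-i})$ and
$\bm q=\bm p(\bm C)$. Separating the term of designer $i$, we get
\begin{equation}\label{eq:deviator}
(q_i-p_i)\big(\beta(C_i,q_i)-\beta(T_i,p_i)\big)
\;\ge\;\sum_{j\ne i}(q_j-p_j)\big(\beta(C_j,p_j)-\beta(C_j,q_j)\big)\;\ge\;0,
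\end{equation}
since each $\beta(C_j,\cdot)$ with $j\ne i$ is decreasing.
Lemma~\ref{lem:single} now gives $U(C_i,q_i)\le U(T_i,p_i)$, as required.
\end{proof}

This proof did not use the equality case of Lemma~\ref{lem:single}. That case
yields the next two theorems, which we prove in Appendix~\ref{app:proofs}. The
first is Theorem~3.4 of \citet{DGLLL21}.

\begin{theorem}\label{thm:all}
Let $n\ge2$, let all available contests be MDU, let $\bm T$ be as in
Theorem~\ref{thm:main}, and put $\tilde{\bm p}=\bm p(\bm T)$. A profile $\bm C$
is a contestant-symmetric subgame-perfect equilibrium if and only if
\begin{itemize}
\item $C_i\in\MRD(\mathcal S_i)$ whenever $0<\tilde p_i<1$, and
\item $\gamma_{C_i}(n)=\gamma_{T_i}(n)$ whenever $\tilde p_i=1$.
\end{itemize}
Every such profile has $\bm p(\bm C)=\tilde{\bm p}$.
\end{theorem}

The second says that a joint deviation which hurts none of the deviators helps
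no designer.

\begin{theorem}\label{thm:coalition}
Let $\bm T$ be as in Theorem~\ref{thm:main}. Let $\bm C$ be any profile such
that $u_j(\bm C)\ge u_j(\bm T)$ whenever $C_j\ne T_j$. Then
$u_j(\bm C)=u_j(\bm T)$ for all $j$.
\end{theorem}

In particular, $\bm T$ is Pareto optimal for the designers, which is Theorem~3.8
of \citet{DGLLL21}. It is also a strong equilibrium of the designers' game in
pure strategies, in the sense of \citet{Aumann59}.

\section{Summary and Discussion}

The competition enters the proof of Theorem~\ref{thm:main} only through
inequality \eqref{eq:deviator}. Everything else concerns one contest. This makes
it easy to see what the argument needs.

\begin{trivlist}
\item {\bf The rivals:} We use only that an entrant's utility at each rival is
weakly decreasing in its entry probability. For instance, the theorem remains
true if contestants may stay out and receive a fixed utility, since that option
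adds a zero term to \eqref{eq:deviator}. Some condition on the rivals is
necessary for dominance, by Example~3.3 of \citet{DGLLL21}.

\item {\bf The contestants:} Formula \eqref{eq:U} relies on identical,
risk-neutral contestants who enter symmetrically. \citet{DGLLL21} give
counterexamples to the theorem under risk aversion and under asymmetric entry.
It would be interesting to know whether Lemma~\ref{lem:single} has an analogue
for contestants with private abilities.
\end{trivlist}

\appendix

\section{Remaining Proofs from Section~\ref{sec:main}}
\label{app:proofs}

\subsection{All equilibria for MDU contests: proof of Theorem~\ref{thm:all}}

The difference $\beta(C_i,x)-\beta(T_i,x)$ is a weighted average of the
non-negative numbers $\gamma_{C_i}(k)-\gamma_{T_i}(k)$, $k=1,\dots,n$. For
$0<x<1$ all the weights are positive. For $x=1$ all the weight is on $k=n$. For
$x=0$ it is on $k=1$, where the difference is zero. The two conditions in the
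theorem are therefore equivalent to
\begin{equation}\label{eq:same}
\beta(C_i,\tilde p_i)=\beta(T_i,\tilde p_i)\qquad\text{for all }i .
\end{equation}
Also, a profile of MDU contests has only one participation equilibrium. Indeed,
when $\bm C'=\bm C$, every term of \eqref{eq:sum} with $q_j\ne p_j$ is negative
by Claim~\ref{claim:decreasing}.

Suppose that \eqref{eq:same} holds. Then $\tilde{\bm p}$ satisfies
\eqref{eq:nash} for $\bm C$ and for each $(T_i,\bm C_{-i})$, so it is the
participation equilibrium of all these profiles. By \eqref{eq:U},
$u_i(\bm C)=u_i(T_i,\bm C_{-i})$. Since $T_i$ is dominant, every $C_i$ is a best
response.

Conversely, suppose that every $C_i$ is a best response, and let
$\bm q=\bm p(\bm C)$. For each $i$, inequality \eqref{eq:deviator} holds and
$u_i(\bm C)\ge u_i(T_i,\bm C_{-i})$. The equality case of
Lemma~\ref{lem:single} then gives $\beta(C_i,q_i)=\beta(T_i,q_i)$. Hence $\bm q$
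satisfies \eqref{eq:nash} for $\bm T$. It follows that $\bm q=\tilde{\bm p}$ and
that \eqref{eq:same} holds. \qed

\subsection{Joint deviations: proof of Theorem~\ref{thm:coalition}}

The case $n=1$ is again trivial. For $n\ge2$, consider the sum \eqref{eq:sum}
for $\bm p=\bm p(\bm T)$ and $\bm q=\bm p(\bm C)$. Say that contest $j$
\emph{moves} if $(q_j,\beta(C_j,q_j))\ne(p_j,\beta(T_j,p_j))$. A contest that
does not move contributes zero to the sum. A contest that moves contributes a
negative term. If $C_j=T_j$, this is Claim~\ref{claim:decreasing}. If
$C_j\ne T_j$, a non-negative term would give $u_j(\bm C)<u_j(\bm T)$ by
Lemma~\ref{lem:single}, contrary to the hypothesis. Since the sum is
non-negative, no contest moves, and by \eqref{eq:U} every designer's utility is
unchanged. \qed

\begin{thebibliography}{99}

\bibitem[Aumann(1959)]{Aumann59}
Aumann, R.~J. (1959). Acceptable points in general cooperative $n$-person games.
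In \emph{Contributions to the Theory of Games IV}, pages 287--324. Princeton
University Press.

\bibitem[Azmat and M\"oller(2009)]{AM09}
Azmat, G. and M\"oller, M. (2009). Competition among contests.
\emph{RAND Journal of Economics}, 40(4):743--768.

\bibitem[Baye et~al.(1996)]{BKV96}
Baye, M.~R., Kovenock, D., and de~Vries, C.~G. (1996). The all-pay auction with
complete information. \emph{Economic Theory}, 8(2):291--305.

\bibitem[Dafermos(1980)]{Dafermos80}
Dafermos, S. (1980). Traffic equilibrium and variational inequalities.
\emph{Transportation Science}, 14(1):42--54.

\bibitem[Deng et~al.(2021)]{DGLLL21}
Deng, X., Gafni, Y., Lavi, R., Lin, T., and Ling, H. (2021). From monopoly to
competition: Optimal contests prevail. arXiv:2107.13363.

\bibitem[Deng et~al.(2023)]{DGLLL23}
Deng, X., Gafni, Y., Lavi, R., Lin, T., and Ling, H. (2023). From monopoly to
competition: Optimal contests prevail. \emph{Proceedings of the AAAI Conference
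on Artificial Intelligence}, 37(5):5608--5615.

\bibitem[Deng et~al.(2025a)]{DGLLL25}
Deng, X., Gafni, Y., Lavi, R., Lin, T., and Ling, H. (2025a). From monopoly to
competition: When do optimal contests prevail? \emph{Games and Economic
Behavior}, pages 268--293. doi:10.1016/j.geb.2025.07.001.

\bibitem[Deng et~al.(2025b)]{DLLQ25}
Deng, X., Li, N., Li, W., and Qi, Q. (2025b). Optimal prize design in parallel
rank-order contests. arXiv:2505.08342.

\bibitem[Nash(1951)]{Nash51}
Nash, J. (1951). Non-cooperative games. \emph{Annals of Mathematics},
54(2):286--295.

\bibitem[Peters and Severinov(1997)]{PS97}
Peters, M. and Severinov, S. (1997). Competition among sellers who offer
auctions instead of prices. \emph{Journal of Economic Theory}, 75(1):141--179.

\bibitem[Rosen(1965)]{Rosen65}
Rosen, J.~B. (1965). Existence and uniqueness of equilibrium points for concave
$n$-person games. \emph{Econometrica}, 33(3):520--534.

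\bibitem[Smith(1979)]{Smith79}
Smith, M.~J. (1979). The existence, uniqueness and stability of traffic
equilibria. \emph{Transportation Research Part B}, 13(4):295--304.

\bibitem[Vir\'ag(2010)]{Virag10}
Vir\'ag, G. (2010). Competing auctions: Finite markets and convergence.
\emph{Theoretical Economics}, 5:241--274.

\end{thebibliography}

\end{document}
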